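\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\st}{{\rm st}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{question}{Question}

\begin{document}

\title{On trace forms and the word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a number field, a quadratic form is Witt equivalent to a trace form exactly when its signatures are nonnegative. We show that this criterion is valid over a real Hilbertian field if and only if the stability index is at most $3$. Our main result is that in general no effective criterion can replace it: over $\bbQ(x_1,\ldots,x_{200})$, and over every real function field in at least $200$ variables, no algorithm decides whether a form is Witt equivalent, or isomorphic, to a trace form. The proof encodes the word problem for groups in Newton polyhedra.
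\end{abstract}
\maketitle

\section{Introduction and results}

A finite separable extension $E/K$, or more generally an \'etale $K$-algebra $E$, carries the quadratic form $q_E(x)=\Tr_{E/K}(x^2)$, called its \textit{trace form}. The signature of $q_E$ at an ordering of $K$ counts the $K$-homomorphisms from $E$ to the real closure. Hence $q_E$ is \textit{positive}, that is, none of its signatures is negative. Over number fields this is the only restriction on its Witt class \cite{CP,Scharlau}.

\begin{thm}[Conner--Perlis, Scharlau]
Every positive form over a number field is Witt equivalent to the trace form of a field extension.
\end{thm}

Epkenhans \cite{Epkenhans} replaced Witt equivalence by isomorphism in dimension $\geq4$. Kr\"uskemper and Scharlau \cite{KS1,KS2} extended the theorem to certain Hilbertian fields, and Prestel \cite{Prestel} to function fields of curves over real closed fields. Over an arbitrary field, Serre described the trace forms of dimension $\leq 7$ \cite[\S31]{GMS}.

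For the scaled forms $\Tr_{E/K}(\alpha x^2)$ there is a uniform answer. All non-degenerate forms arise in this way over every Hilbertian field of characteristic $\neq2$ \cite{Scharlau,Waterhouse}, and Bary-Soroker and Kelmer \cite{BK} obtained the same conclusion for fields with suitable PAC extensions. Here we return to the unscaled problem, from which their paper sets out.

\begin{question}\label{que:main}
Over which Hilbertian fields is every positive form Witt equivalent to a trace form? Over the others, how can trace forms be recognized?
\end{question}

Throughout, forms are non-degenerate, and \textit{real} means formally real.

\subsection*{Fields of small stability index}
Let $X_K$ be the space of orderings of a real field $K$, and let $H(a_1,\ldots,a_m)$ be the set of orderings at which $a_1,\ldots,a_m\in K^*$ are all positive. The (reduced) \textit{stability index} $\st(K)$ is the least $s\leq\infty$ such that every nonempty set of this shape can be defined by $s$ elements.

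\begin{theorem}\label{thm:st}
Let $K$ be a real Hilbertian field. Every positive form over $K$ is Witt equivalent to the trace form of a field extension if and only if $\st(K)\leq3$.
\end{theorem}

A real function field in $d\geq1$ variables has stability index $d$ over a real closed field and $d+1$ over $\bbQ$ (see \cite{Brocker} and \cite[Chapter VI]{ABR}). So the Conner--Perlis theorem holds over $\bbQ(x,y)$ and $\bbR(x,y,z)$, and in both cases it fails with one more variable.

The approach to positive forms through sums of Pfister forms and the stability index goes back to Kr\"uskemper and Scharlau. We were unable to consult \cite{KS1,KS2}, and we claim no priority for whatever part of Theorem~\ref{thm:st} appears there. Our proof does not use those papers.

\subsection*{Function fields}
When positivity is not sufficient, one would like to complete it by further conditions that can be checked. This is impossible, even for forms of one fixed dimension.

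\begin{theorem}\label{thm:undec}
There is an integer $N$ with the following property. Let $K$ be a real field which is finitely generated of transcendence degree $\geq200$ over some subfield. Then $K$ contains algebraically independent elements $x_1,\ldots,x_{200}$ such that no algorithm decides, given a positive form $\qf{f_1,\ldots,f_N}$ with $f_i\in\bbZ[x_1,\ldots,x_{200}]$, whether it is Witt equivalent over $K$ to the trace form of a field extension.

The same holds with isomorphism in place of Witt equivalence, and with \'etale algebras in place of field extensions. If $K$ is a rational function field, the $x_i$ may be taken among its variables.
\end{theorem}

\subsection*{Finitely presented groups}
Theorem~\ref{thm:undec} comes from the following main theorem, applied to a group with unsolvable word problem.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely presented group. There are integers $n$ and $N\geq4$, and an algorithm which assigns to every word $\omega$ in the generators a positive diagonal form $q_\omega$ of dimension $N$ over $\bbQ(x_1,\ldots,x_n)$, with the following property. If $R$ is a real closed field and $K$ is a field with
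\[
\bbQ(x_1,\ldots,x_n)\subseteq K\subseteq\Frac R[[x_1,\ldots,x_n]],
\]
then the following are equivalent.
\begin{enumerate}
\item[a.] $\omega=1$ in $G$.
\item[b.] $q_\omega$ is isomorphic over $K$ to the trace form of an \'etale algebra.
\item[c.] $q_\omega$ is Witt equivalent over $K$ to the trace form of an \'etale algebra.
\end{enumerate}
\end{theorem}

The proof has two steps. First, a system of linear inequalities between unknown signatures is converted into the question of whether one form, in more variables, is a trace form. Second, we write down such a system over $\bbQ(x_1,x_2,x_3)$ for which the Newton polyhedra of a solution produce a null-homotopy of a prescribed loop. The passage back from a null-homotopy to rational functions uses logarithmic coordinates, in the manner of Viro's patchworking \cite{Viro}. That systems of sign conditions over real function fields can have global obstructions was discovered by G\l adki and Marshall \cite{GM}.

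\subsection*{Outline}
Section~\ref{sec:main} collects three lemmas on trace forms, carries out the two steps, and proves Theorem~\ref{thm:main}. Theorem~\ref{thm:undec} is derived in Section~\ref{sec:ff}. Section~\ref{sec:st} proves Theorem~\ref{thm:st} from the same three lemmas and a local-global principle of Marshall.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Trace forms and signatures}
For a form $q$ over a real field $K$, let $\hat q\colon X_K\to\bbZ$ be its signature. We write $q\geq0$ if $q$ is positive, and $q\approx q'$ if $\hat q=\hat q'$. By Pfister's local-global principle, $q\approx q'$ means that $q-q'$ is torsion in the Witt ring $W(K)$. The Pfister form
\[
\pf{a_1,\ldots,a_m}=\qf{1,a_1}\otimes\cdots\otimes\qf{1,a_m}\qquad(m\geq0)
\]
has signature $2^m$ on $H(a_1,\ldots,a_m)$ and $0$ elsewhere.

All values of $\hat q$ have the parity of $\dim q$. If $\delta$ is the signed discriminant of $q$, then
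\begin{equation}\label{eq:disc}
\hat q\equiv 1-\sgn\delta \pmod 4\quad(\dim q\text{ even}),\qquad
\hat q\equiv \sgn\delta \pmod 4\quad(\dim q\text{ odd}).
\end{equation}
In particular, if $\hat q$ takes values in $\{0,2\}$, then $q\approx\pf{-\delta}$.

The three lemmas of this subsection rest on known arguments, which we include for completeness.

\begin{lemma}\label{lem:torsion}
Let $K$ be real, and suppose that $q\approx q'$, where $q'$ is a sum of Pfister forms. Then $q$ is Witt equivalent to $q_E$ for some \'etale algebra $E$. If every sum of squares in $K$ is a sum of $2^e$ squares, the degree of $E$ can be bounded in terms of $e$, $\dim q$ and $\dim q'$.
\end{lemma}

\begin{proof}
The algebra $E_a=K[X]/(X^2-a)$ has trace form $\qf{2,2a}\approx\pf a$. Taking tensor products and direct products, we find $E'$ of degree $\dim q'$ with $q_{E'}\approx q$. Write the torsion form $q\perp-q_{E'}$ as $\psi=\qf{a_1,\ldots,a_d}$.

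Following Pfister, we show that $\psi$ is a sum in $W(K)$ of at most $d^2$ forms $\qf a\qf{1,-w}$, with $w$ a nonzero sum of squares. If $d>0$, a multiple of $\psi$ is isotropic, so $\sum a_iw_i=0$ with sums of squares $w_i$, not all zero. Replace each zero $w_i$ by $1$. Then
\[
\psi=\qf{a_1w_1,\ldots,a_dw_d}+\sum_i\qf{a_i}\qf{1,-w_i}.
\]
The first summand is isotropic and torsion, so induction on $d$ applies.

Let $\rho=\qf{1,-w}$, where $w$ is a sum of $2^e$ squares. Then $2^e\rho=0$, so
\[
\qf a\rho=\qf{1,a}\rho+\qf2\rho+(2^e-1)\qf{1,2}\rho .
\]
This is the class of the trace form of $(E_a\otimes E_{-w})\times E_{-w}\times(E_2\otimes E_{-w})^{2^e-1}$.
\end{proof}

\begin{lemma}[Mestre, Epkenhans--Kr\"uskemper \cite{Mestre,EK}]\label{lem:field}
Let $K$ be a Hilbertian field of characteristic $0$ and $E$ an \'etale $K$-algebra of degree $d\geq4$. Then $q_E$ is isomorphic to the trace form of a field extension of $K$.
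\end{lemma}

\begin{proof}
Let $d$ be odd, and write $E=K[X]/(f)$ using a sufficiently general generator. Mestre \cite{Mestre} constructs $g\in K[X]$ of degree $<d$ such that $f-sg$ has Galois group $A_d$ over $\bar K(s)$, and such that $K(x)=K(s)[X]/(f-sg)$ has trace form $q_E\otimes K(s)$ over $K(s)$. Specialize $s$ by Hilbertianity.

If $d$ is even, apply the construction to $E\times K$. Since $A_{d+1}$ is doubly transitive, $K(x)\otimes_{K(s)}K(x)=K(x)\times L$ with $L$ a field. Witt cancellation gives $q_L\cong q_E\otimes K(x)$. Now specialize $x$.
\end{proof}

Let $K$ be henselian for a valuation $v$ with real residue field $k$. Choose elements $t_\alpha\in K^*$ whose values form a basis of $vK/2vK$, and put $F=\prod_\alpha\bbF_2$. By the Baer--Krull theorem, $X_K=X_k\times F$: the ordering $(P,\varepsilon)$ induces $P$ on $k$ and gives $t_\alpha$ the sign $(-1)^{\varepsilon_\alpha}$.

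A \textit{flat} is a nonempty subset $S\subseteq F$ defined by finitely many affine equations in the coordinates. Its \textit{direction} is the linear subspace of which it is a coset. Put
\[
\pi_S=2^{\operatorname{codim}S}\,\mathbf 1_S .
\]
This is the signature of a Pfister form whose entries are, up to sign, monomials in the $t_\alpha$.

\begin{lemma}\label{lem:flats}
For every \'etale $K$-algebra $E$ there are functions $m_S\colon X_k\to\bbZ_{\geq0}$, indexed by the flats and almost all zero, such that
\[
\hat q_E(P,\varepsilon)=\sum_S m_S(P)\,\pi_S(\varepsilon),
\]
and such that the sum of the $m_S$ over all flats of any given direction is the signature of a form over $k$.
\end{lemma}

\begin{proof}
We may assume that $E$ is a field. Let $K'$ be its maximal unramified subextension and $k'$ the residue field, so that $X_{K'}=X_{k'}\times F$. Write $vE/vK=\bigoplus\bbZ/e_i\bbZ$, with generators $v(y_i)$. By Hensel's lemma we can arrange that $a_i=y_i^{e_i}\in K'$. The residue characteristic is $0$, so $[E:K']=\prod e_i$, and $E$ is the tensor product of the algebras $K'[X]/(X^{e_i}-a_i)$.

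Suppose that $e_1,\ldots,e_d$ are the even ones among the $e_i$. Then $v(a_1),\ldots,v(a_d)$ are independent modulo $2vK$, since a relation would put a nonempty sum of the elements $(e_i/2)v(y_i)$ in $vK$. An ordering $(P',\varepsilon)$ of $K'$ has $2^d$ extensions to $E$ if $a_1,\ldots,a_d$ are positive, and none otherwise. This number is $\pi_{S(P')}(\varepsilon)$ for a flat $S(P')$ of codimension $d$ whose direction does not depend on $P'$. Let $m_S(P)$ count the orderings $P'$ of $k'$ above $P$ with $S(P')=S$. Then $\sum_Sm_S=\hat q_{k'}$.
\end{proof}

\subsection{Linear inequalities}\label{ss:lin}
Fix a finite matrix $(a_{ji})_{j\in J,\,i\in I}$ with entries in $\{0,1,-1\}$, without zero rows, and with at most $d$ nonzero entries in each column. Fix an integer
\begin{equation}\label{eq:r}
r\geq4\log_2(200\,d\,|I|).
\end{equation}

For each $i\in I$, let $\Gamma_i$ be a copy of the square grid on the torus, with vertex set $\bbZ/10d\bbZ\times\bbZ/10\bbZ$. It is $4$-regular and has $200d$ edges. Colour a vertex black if the sum of its coordinates is even, and white otherwise. If $a_{ji}$ is the $s$-th nonzero entry of column $i$, we \textit{mark} one vertex of $\Gamma_i$ with the label $j$: the black vertex $(10s,0)$ if $a_{ji}=1$, and the white vertex $(10s+1,0)$ if $a_{ji}=-1$. Deleting the marked vertices leaves a connected graph $\Gamma_i^\circ$, whose edges we call \textit{inner}.

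For each $j$, take a set $S_j$ of four elements, and identify with it, by arbitrary bijections, the four edges at every vertex labelled $j$. Let $Z$ be the union of the edge sets of the $\Gamma_i$ after these identifications. Thus $Z$ is the disjoint union of the inner edges and the sets $S_j$, and the edges of each single $\Gamma_i$ remain distinct in $Z$. For an unmarked vertex $y$, let $S_y\subseteq Z$ be the set of the four edges at $y$. At least three of them are inner.

\begin{lemma}\label{lem:planes}
The set $Z$ can be embedded in $F=\bbF_2^r$ so that the affine planes contained in $Z$ are exactly the sets $S_y$ and $S_j$.
\end{lemma}

\begin{proof}
For a set $U$ of vertices of $\Gamma_i^\circ$, the \textit{cut} of $U$ is the set of inner edges with exactly one end in $U$. We claim that a nonempty cut with at most four edges is the cut of a single vertex.

The faces of $\Gamma_i^\circ$ on the torus are squares, together with one octagon around each marked vertex. Two faces share at most one edge. A cut meets the boundary of every face in an even number of edges, so our cut is a cycle of length $3$ or $4$ in the dual graph. Such a cycle does not wind around the torus, and it passes through at most one octagon, because the marks are at distance $\geq9$. If it avoids the octagons, it consists of four squares around a vertex. Otherwise it consists of an octagon and two adjacent squares along one of its sides, or of an octagon and the three squares at one of its corners. In every case it surrounds one vertex, which proves the claim. Since $\Gamma_i^\circ$ is connected, a cut determines $U$ up to complement.

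View subsets of $Z$ as vectors in $\bbF_2^Z$, and let $C$ be the span of the $S_y$ and the $S_j$. Consider a nonzero vector
\[
w=\sum_{y\in U}S_y+\sum_{j\in J'}S_j\in C
\]
of weight at most $4$. Its inner part is the union of the cuts of the sets $U\cap\Gamma_i^\circ$. By the claim, at most one of these cuts is nonempty, and it is the cut of a single vertex. The sum of the $S_y$ over all vertices of $\Gamma_i^\circ$ is a sum of sets $S_j$. Hence, after changing $J'$, we may assume that $|U|\leq1$. If both $U$ and $J'$ were nonempty, $w$ would have weight at least $6$. So $w$ is one of the $S_y$ or $S_j$.

Choose a subspace $C'\supseteq C$ which is maximal subject to containing no further vectors of weight $\leq4$. By maximality, every coset of $C'$ contains a vector of weight $\leq4$. So $\bbF_2^Z/C'$ has at most $|Z|^4\leq2^r$ elements and embeds linearly in $F$. The resulting map $Z\to F$ is injective, as $C'$ has no vector of weight $2$. Four distinct points form a plane if and only if their sum is zero, that is, if and only if they form an $S_y$ or an $S_j$.
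\end{proof}

Fix such an embedding and variables $t_1,\ldots,t_r$. Let $\Pi_y$ and $\Pi_j$ be Pfister forms over $\bbQ(t_1,\ldots,t_r)$ whose signatures, as functions of the signs of the $t_\alpha$, are $\pi_{S_y}$ and $\pi_{S_j}$. Let $\Theta_i^+$ and $\Theta_i^-$ be the sums of the $\Pi_y$ over the black and the white vertices of $\Gamma_i^\circ$, respectively. Every edge of $\Gamma_i$ has one end of each colour, so
\[
\Theta_i^++\sum_ja_{ji}\Pi_j\approx\Theta_i^- .
\]
Given a real field $k$, an element $u\in k^*$ and forms $b_j$ over $k$, define a form over $k(t_1,\ldots,t_r)$ by
\begin{equation}\label{eq:q}
q=\sum_jb_j\Pi_j+\pf u\sum_i\Theta_i^- .
\end{equation}
Then for every choice of elements $\lambda_i\in W(k)$,
\begin{equation}\label{eq:trade}
q\approx\sum_j\Big(b_j+\sum_ia_{ji}\lambda_i\Big)\Pi_j+\sum_i\Big(\lambda_i\Theta_i^++(\pf u-\lambda_i)\Theta_i^-\Big).
\end{equation}

\begin{proposition}\label{prop:lin}
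Assume that $u$ is negative at some ordering $P_0$ of $k$, and that $q$ is Witt equivalent over $k((t_1))\cdots((t_r))$ to the trace form of an \'etale algebra. Then there are $h_i\in k^*$ such that
\[
b_j+\sum_ia_{ji}\pf{-h_i}\geq0\qquad\text{for all }j\in J.
\]
\end{proposition}

\begin{proof}
Write $\hat q=\sum_Sm_S\pi_S$ as in Lemma~\ref{lem:flats}. Since $\hat q(P,\varepsilon)=0$ for $\varepsilon\notin Z$, we have $m_S=0$ unless $S\subseteq Z$. Let $\beta$ be the signature of $\pf u$. If $\varepsilon$ is an inner edge, then \eqref{eq:q} gives
\begin{equation}\label{eq:inner}
\hat q(P,\varepsilon)=2^{r-2}\beta(P)\leq2^{r-1}.
\end{equation}
Let $S\subseteq Z$ be a flat which contains an inner edge $\varepsilon$. By \eqref{eq:inner}, $m_S(P_0)=0$. Exactly two planes in $Z$ pass through $\varepsilon$, and they have no other common point. In particular $\dim S\leq2$. We go through the three possible dimensions.

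If $S$ is a point, then $\pi_S(\varepsilon)=2^r$, so $m_S=0$ by \eqref{eq:inner}.

If $S$ is a plane, then $S=S_y$ for some $y$. No other plane in $Z$ is parallel to $S$, since the union of the two would be a flat of dimension $3$ through $\varepsilon$. Hence $m_S$ is the signature of a form over $k$.

If $S$ is a line, then $m_S\leq1$ by \eqref{eq:inner}. Suppose that no other line in $Z$ is parallel to $S$. Then $m_S$ is a signature which vanishes at $P_0$. So it is even, and therefore zero. Suppose instead that $S'\subseteq Z$ is another line parallel to $S$. Then $S\cup S'$ is a plane $S_y$. The line $S'$ is unique, because only one of the two planes through $\varepsilon$ can contain $S$. It contains an inner edge too, so $m_{S'}\leq1$ and $m_{S'}(P_0)=0$. The signature $m_S+m_{S'}$ is therefore even, whence $m_S=m_{S'}$ and
\[
m_S\pi_S+m_{S'}\pi_{S'}=(m_S+m_{S'})\pi_{S_y}.
\]

Collecting terms, we obtain
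\[
\hat q=\sum_y\mu_y\pi_{S_y}+\eta ,
\]
where each $\mu_y\geq0$ is the signature of an even-dimensional form over $k$, and $\eta\geq0$ vanishes on the inner edges. By \eqref{eq:inner}, $\mu_y+\mu_{y'}=\beta$ whenever $y$ and $y'$ are adjacent in $\Gamma_i^\circ$. As this graph is connected, $\mu_y$ is one and the same function $\mu_i$ at all its black vertices, and is $\beta-\mu_i$ at its white vertices. The values of $\mu_i$ lie in $\{0,2\}$, so by \eqref{eq:disc} it is the signature of some $\lambda_i=\pf{-h_i}$.

Comparison with \eqref{eq:trade} shows that $\eta$ is the signature of $\sum_j(b_j+\sum_ia_{ji}\lambda_i)\Pi_j$. The $S_j$ are disjoint and $\eta\geq0$, so each coefficient is positive.
\end{proof}

\subsection{Loops and sign conditions}\label{ss:loops}
Let $Y$ be a finite connected simplicial complex with vertex set $V$, and put $\nu=|V|$. Call two vertices \textit{compatible} if they are equal or adjacent. We assume that $Y$ is a flag complex: pairwise compatible vertices always span a simplex. Every barycentric subdivision has this property. To a closed edge path $\gamma$ in $Y$ we attach a system of sign conditions over $\bbQ(x_1,x_2,x_3)$.

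For $c=1,2,3$ put $z_c=x_c/(1+x_c^2)$, so that $|z_c|\leq1/2$. Let
\[
\Delta=\{\xi\in\bbR_{\geq0}^3:\xi_1+\xi_2+\xi_3=1\}.
\]
By a \textit{real point} we mean a point $x\in(\bbR^*)^3$. For such a point write
\[
(-\log|z_1|,-\log|z_2|,-\log|z_3|)=T(x)\,\xi(x),\qquad \xi(x)\in\Delta,\quad T(x)>1.
\]
Then $|z^m|=e^{-T(x)\,m\cdot\xi(x)}$ for $m\in\bbZ^3$. By Tarski's transfer principle, finitely many strict inequalities which hold at an ordering of $\bbQ(x_1,x_2,x_3)$ also hold simultaneously at some real point.

For a finite nonempty set $Q\subseteq\bbZ^3$ put
\[
C(Q)=\{\xi\in\Delta:m\cdot\xi>0\text{ for all }m\in Q\},\qquad\theta_Q=\sum_{m\in Q}z^{2m}.
\]
The sets $C(Q)$ form a basis of the topology of $\Delta$. For a finite family $\cQ$ of such sets $Q$, put
\[
C(\cQ)=\bigcup_{Q\in\cQ}C(Q),\qquad g_\cQ=\frac1{|\cQ|}\sum_{Q\in\cQ}\frac1{\theta_Q},
\]
with $g_\emptyset=0$. If $g_\cQ(x)>1$ at a real point, then some $\theta_Q(x)<1$. Hence
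\begin{equation}\label{eq:support}
g_\cQ(x)>1\ \Longrightarrow\ \xi(x)\in C(\cQ).
\end{equation}

Identify the interior of $\Delta$ with the open positive quadrant by the coordinates $(\xi_1/\xi_3,\xi_2/\xi_3)$, and measure distances there in the maximum norm. Write $\gamma$ as a cyclic sequence of $L\geq2$ vertices, consecutive ones being compatible. Repeat each term eight times to get a cyclic sequence $y_1,\ldots,y_{8L}$. Let $D$ be the square $[2,2L+2]^2$, and let $p_1,\ldots,p_{8L}$ be the lattice points of $\partial D$ in cyclic order. We regard $\gamma$ as the map $\partial D\to Y$ which sends $p_s$ to $y_s$ and is linear on each segment $[p_s,p_{s+1}]$.

A point of $\partial D$ at distance $<2$ from $p_s$ lies between $p_{s-4}$ and $p_{s+4}$. Because of the repetitions, this gives the following.
\begin{enumerate}
\item[($*$)] If $p\in\partial D$ is at distance $<2$ from $p_s$, then $\gamma(p)$ lies in a simplex all of whose vertices are compatible with $y_s$.
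\end{enumerate}

The open square $B_s$ of radius $1$ around $p_s=(a,b)$ equals $C(Q_s)$, where
\[
Q_s=\{(1,0,1-a),\ (-1,0,a+1),\ (0,1,1-b),\ (0,-1,b+1)\}.
\]
For $y\in V$ put
\[
\cQ_y=\{Q_s:y_s=y\},\qquad e_y=1-g_{\cQ_y}.
\]
The function $g_{\cQ_y}$ is either zero or unbounded, so $e_y\neq0$.

Let $k$ be a real field containing $\bbQ(x_1,x_2,x_3)$. A \textit{solution for $\gamma$ over $k$} is a family of elements $h_{v,c}\in k^*$, for $v\in V$ and $c\in\{1,2,3\}$, which satisfies the following at every ordering of $k$.
\begin{enumerate}
\item[(C1)] If $z_c>0$, then $h_{v,c}>0$ for all $v$.
\item[(C2)] If $z_c<0$, then $h_{v,c}<0$ for some $v$.
\item[(C3)] If $h_{v,c}<0$ and $h_{v',c'}<0$, then $v$ and $v'$ are compatible.
\item[(C4)] If $h_{v,c}<0$ and $e_y<0$, then $v$ and $y$ are compatible.
\end{enumerate}

\begin{proposition}\label{prop:fill}
If $\gamma$ is null-homotopic, then there is a solution for $\gamma$ over $\bbQ(x_1,x_2,x_3)$ such that, for each $c$, the sum $\sum_vh_{v,c}$ has the sign of $z_c$ at every ordering.
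\end{proposition}

\begin{proof}
Let $\Omega$ be the closed annulus of points at distance $\leq1$ from $\partial D$. Radial projection $\rho\colon\Omega\to\partial D$ from the centre of $D$ moves each point by at most $1$. The map $\gamma\circ\rho$ is null-homotopic, so it extends to a continuous map $f\colon\Delta\to Y$.

Let $O_v$ be the preimage under $f$ of the open star of $v$. These open sets cover $\Delta$. If $O_v$ meets $O_{v'}$, then $v$ and $v'$ are compatible. If $O_v$ meets $B_s$, then $v$ and $y_s$ are compatible, by ($*$).

By compactness there are finite families $\cR_v$ such that $C(\cR_v)\subseteq O_v$ and the sets $C(\cR_v)$ cover $\Delta$. There is also $\delta>0$ such that every $\xi\in\Delta$ admits a set $Q\in\bigcup_v\cR_v$ with $m\cdot\xi\geq\delta$ for all $m\in Q$. Multiply all vectors in all these sets by a positive integer $M$, which does not change the $C(\cR_v)$, and put $g_v=g_{\cR_v}$. At every real point $|z_c|\geq e^{-T(x)}$, and so
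\[
|z_c|\sum_vg_v\geq\kappa\,e^{(2M\delta-1)T(x)},
\]
with $\kappa>0$ independent of $x$ and $M$. Since $T(x)>1$, we can choose $M$ so that the left side always exceeds $\nu$. Define
\[
h_{v,c}=1+z_cg_v .
\]
At every real point, (C1) holds because $g_v\geq0$. The sum $\sum_vh_{v,c}=\nu+z_c\sum_vg_v$ has the sign of $z_c$, which gives (C2). By \eqref{eq:support}, $h_{v,c}(x)<0$ implies $\xi(x)\in O_v$, and $e_y(x)<0$ implies $\xi(x)\in B_s$ for some $s$ with $y_s=y$. This gives (C3) and (C4). By the transfer principle, all these assertions hold at every ordering.
\end{proof}

\begin{proposition}\label{prop:newton}
Let $R$ be a real closed field. If there is a solution for $\gamma$ over $k=\Frac R[[x_1,x_2,x_3]]$, then $\gamma$ is null-homotopic.
\end{proposition}

\begin{proof}
Call $\xi\in D$ \textit{generic} if $\xi_1,\xi_2,\xi_3$ are linearly independent over $\bbQ$. Generic points are dense in $D$. A generic $\xi$ and a vector $\epsilon\in\{\pm1\}^3$ define an ordering $P(\xi,\epsilon)$ of $k$: a nonzero series $\sum a_mx^m$ gets the sign of $a_m\epsilon^m$, where $m$ is the exponent in its support that minimizes $m\cdot\xi$. At this ordering $z_c$ has the sign $\epsilon_c$. If $\xi\in B_s$, then $\theta_{Q_s}$ is a positive infinitesimal, and so $e_{y_s}<0$.

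After multiplication by squares we may assume that the $h_{v,c}$ are power series. By Dickson's lemma, the support of each has finitely many minimal elements for the coordinatewise order, and only these can minimize $m\cdot\xi$ for $\xi\in D$. Cut $D$ along the finitely many rational lines $m\cdot\xi=m'\cdot\xi$ which they define, and subdivide further. We get a triangulation of $D$ with rational vertices, including the $p_s$, with the following property. For each triangle $\sigma$ and each pair $(v,c)$, a single exponent $m=m(\sigma,v,c)$ minimizes $m\cdot\xi$ on the support of $h_{v,c}$ for all $\xi\in\sigma$.

By (C1), the corresponding term $a_mx^m$ satisfies $a_m\epsilon^m>0$ whenever $\epsilon_c=1$. Hence $a_m>0$, and the two coordinates of $m$ other than $m_c$ are even. Say that $v$ is \textit{$c$-active on $\sigma$} if $m_c$ is odd. Equivalently, $h_{v,c}$ is negative at $P(\xi,(-1,-1,-1))$ for one, and then for every, generic $\xi\in\sigma$. By (C2), for every $\sigma$ and $c$ some vertex is $c$-active on $\sigma$.

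Let $\tau$ be a vertex of the triangulation, and let $w\in\bbZ^3$ be the primitive vector on the ray through $\tau\in\Delta$. Choose $c$ such that $w_c$ is odd. For every triangle $\sigma$ containing $\tau$, the integer $m(\sigma,v,c)\cdot w$ is the minimum of $m\cdot w$ on the support of $h_{v,c}$, so it does not depend on $\sigma$. It is odd exactly when $v$ is $c$-active on $\sigma$. Thus all triangles at $\tau$ have the same nonempty set of $c$-active vertices. Choose $f(\tau)\in V$ in this set.

By (C3), $f$ sends the three vertices of any triangle to pairwise compatible vertices. Since $Y$ is a flag complex, $f$ extends to a simplicial map $D\to Y$.

Finally, let $[\tau,\tau']\subseteq[p_s,p_{s+1}]$ be a boundary edge of the triangulation. The triangle containing it has generic points in both $B_s$ and $B_{s+1}$. By (C4), the vertices $f(\tau),f(\tau'),y_s,y_{s+1}$ are pairwise compatible, so they span a simplex. Hence $f(p)$ and $\gamma(p)$ lie in a common simplex for every $p\in\partial D$. It follows that $\gamma$ is homotopic to $f|_{\partial D}$, which is null-homotopic.
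\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y$ be the barycentric subdivision of a triangulated presentation complex of $G$. A word $\omega$ effectively determines a closed edge path $\gamma$ in $Y$, which is null-homotopic if and only if $\omega=1$.

Put $\lambda_{v,c}=\pf{-h_{v,c}}$. Conditions (C1)--(C4) say precisely that the following forms are positive:
\begin{equation}\label{eq:system}
\begin{aligned}
&\pf{-z_c}-\lambda_{v,c},\\
&{-\pf{-z_c}}+\textstyle\sum_v\lambda_{v,c},\\
&\pf1-\lambda_{v,c}-\lambda_{v',c'}&&\quad(v,v'\text{ not compatible}),\\
&\pf{e_y}-\lambda_{v,c}&&\quad(v,y\text{ not compatible}).
\end{aligned}
\end{equation}
They have the shape $b_j+\sum_ia_{ji}\lambda_i$, with binary forms $b_j$ and a matrix $(a_{ji})$ which depends only on $Y$. There are $3\nu$ columns, each with at most $4\nu$ nonzero entries. So \eqref{eq:r} holds for $r=n-3$ as soon as
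\begin{equation}\label{eq:n}
n\geq3+4\log_2(2400\,\nu^2).
\end{equation}
Fix such an $n$, and put $t_\alpha=x_{\alpha+3}$ and
\[
u=(z_1-z_2)^2+(z_1-z_3)^2-z_1^3 .
\]
Let $q$ be the form \eqref{eq:q} over $K_0=\bbQ(x_1,\ldots,x_n)$. It is diagonal, it is computable from $\omega$, and its dimension is an even number independent of $\omega$.

If $u<0$ at an ordering, then $z_1>0$ and $(z_1-z_c)^2<z_1^3<z_1^2$, so all $z_c$ are positive. Therefore (C1) implies that
\begin{equation}\label{eq:u}
\pf u-\lambda_{v,c}\geq0 .
\end{equation}

We check that $q$ is positive. Let $P$ be an ordering of $K_0$. If $e_y$ and $e_{y'}$ are both negative at $P$, they are both negative at a real point. Then $y$ and $y'$ are compatible, by \eqref{eq:support} and ($*$). So there is a vertex $v$ which is compatible with every $y$ such that $e_y<0$ at $P$. Take $h_{v,c}=z_c$, and $h_{v',c}=1$ for $v'\neq v$. Then (C1)--(C4) hold at $P$, so every term of \eqref{eq:trade} has nonnegative signature at $P$.

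Suppose that $\omega=1$, and take the solution of Proposition~\ref{prop:fill}. The forms \eqref{eq:u} and those in the first, third and fourth lines of \eqref{eq:system} have signatures in $\{0,2\}$. By \eqref{eq:disc}, each has the signature of a binary Pfister form. As for the second line, the diagonal form with entries $h_{v,c}$, $v\in V$, represents their sum. So it is isomorphic to a form $\qf{\sum_vh_{v,c},f_2,\ldots,f_\nu}$, and
\[
-\pf{-z_c}+\sum_v\lambda_{v,c}\approx\pf{-f_2}+\cdots+\pf{-f_\nu}.
\]
Now \eqref{eq:trade} shows that $q\approx q'$, where $q'$ is a sum of Pfister forms whose dimension does not depend on $\omega$.

Every sum of squares in $K_0$ is a sum of $2^{n+2}$ squares; this is a consequence of the Milnor conjectures, see \cite{Pfister}. By Lemma~\ref{lem:torsion}, $q$ is Witt equivalent to $q_E$ for an \'etale $K_0$-algebra $E$ whose degree is even and bounded independently of $\omega$. Choose an even $N\geq4$ which is at least this bound and at least $\dim q$. For every word $\omega$, trivial or not, let $q_\omega$ be the form of dimension $N$ obtained by adding hyperbolic planes to $q$.

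If $\omega=1$, multiply $E$ by copies of $K_0(\sqrt{-1})$, whose trace form is hyperbolic, until the degree is $N$. The resulting trace form is isomorphic to $q_\omega$ over $K_0$, hence over $K$. So a.\ implies b., and clearly b.\ implies c.

Assume c., and let $k=\Frac R[[x_1,x_2,x_3]]$. Then $K\subseteq k((t_1))\cdots((t_r))$. The elements $z_1$, $z_1-z_2$, $z_1-z_3$ are a regular system of parameters of $R[[x_1,x_2,x_3]]$. So $k$ has an ordering at which $z_1>0$ and the other two are infinitesimal with respect to $z_1^2$. At this ordering $u<0$. Proposition~\ref{prop:lin} now gives a solution for $\gamma$ over $k$, and Proposition~\ref{prop:newton} shows that $\omega=1$.
\end{proof}

\section{Function fields}\label{sec:ff}

To deduce Theorem~\ref{thm:undec} we need a suitable group of moderate size, and an embedding of $K$ in a field of power series.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
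Collins \cite{Collins} gives a group with unsolvable word problem which has $10$ generators and $27$ relators of total length less than $1000$. Triangulate its presentation complex as follows. Divide each generating loop into three edges. Fill the $3\ell$-gon of a relator of length $\ell$ with an annulus of $6\ell$ triangles and a cone of $3\ell$ triangles. There are fewer than $9000$ triangles, so the barycentric subdivision has $\nu<10^5$ vertices. Then $2400\,\nu^2<2^{45}$, and $n=200$ satisfies \eqref{eq:n}. Let $N$ and $q_\omega$ be given by Theorem~\ref{thm:main}. After multiplication by squares, the entries of $q_\omega$ lie in $\bbZ[x_1,\ldots,x_{200}]$.

Let $K$ be finitely generated over $k_0$. By enlarging $k_0$ we may assume that the transcendence degree is exactly $200$. Order $K$, and let $R$ be the real closure of $k_0$ for the induced ordering. By the Artin--Lang theorem, a smooth affine model of $K/k_0$ has a closed point whose residue field $k_1$ embeds in $R$. Let $x_1,\ldots,x_{200}$ be regular parameters at this point; for a rational function field take the origin and the coordinates. The completed local ring is $k_1[[x_1,\ldots,x_{200}]]$, so
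\[
\bbQ(x_1,\ldots,x_{200})\subseteq K\subseteq\Frac R[[x_1,\ldots,x_{200}]].
\]

As a finitely generated transcendental extension, $K$ is Hilbertian \cite[Theorem 13.4.2]{FJ}. If $\omega=1$, then $q_\omega$ is isomorphic to the trace form of a field extension of $K$, by Theorem~\ref{thm:main} and Lemma~\ref{lem:field}. If $\omega\neq1$, it is not even Witt equivalent to the trace form of an \'etale $K$-algebra. An algorithm for any of the problems in Theorem~\ref{thm:undec} would therefore solve the word problem.
\end{proof}

\section{Fields of small stability index}\label{sec:st}

We use Marshall's spaces of orderings $(X,\Sigma)$, where $\Sigma$ is a group of functions $X\to\{\pm1\}$; see \cite{MarshallBook}. For a real field, $X=X_K$ and $\Sigma$ consists of the sign functions of the elements of $K^*$.

In this setting two diagonal forms are isometric if they have the same dimension and signature. The set $D(\psi)$ consists of the first entries of the forms isometric to $\psi$. A form is isotropic if it has the signature of a form of smaller dimension. Thus $\qf1\perp\psi'$ is isotropic if and only if $-1\in D(\psi')$. We need the following results, all of which are in \cite[Chapters 2 and 4]{MarshallBook}.

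\begin{proposition}\label{prop:cite}
Let $(X,\Sigma)$ be a space of orderings.
\begin{enumerate}
\item[a.] $D(\pf{a_1,\ldots,a_m})$ is the set of $b\in\Sigma$ which equal $1$ on $H(a_1,\ldots,a_m)$.
\item[b.] (Structure theorem.) If $X$ is finite and $|X|>1$, then either $X=X_1\sqcup X_2$ and $\Sigma=\Sigma_1\times\Sigma_2$, or $X=X_1\times\{\pm1\}$ and $\Sigma=\Sigma_1\times\{1,t\}$, where $t$ is the second coordinate. Here the $(X_i,\Sigma_i)$ are smaller spaces of orderings.
\item[c.] (Extended isotropy theorem \cite{Marshall84}.) Let $\psi_1,\ldots,\psi_m$ be forms. If $\bigcap_iD(\psi_i|_{X'})\neq\emptyset$ for every finite subspace $X'$, then $\bigcap_iD(\psi_i)\neq\emptyset$.
\end{enumerate}
\end{proposition}

\subsection{Forms with small signatures}
The next two statements require no bound on the stability index.

\begin{lemma}\label{lem:split}
Let $\psi=\qf1\perp\psi'$ be a form of even dimension over $(X,\Sigma)$ with $|\hat\psi|\leq2$. Then some $b\in D(\psi')$ equals $-1$ wherever $\hat\psi\leq0$.
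\end{lemma}

\begin{proof}
The set where $\hat\psi\leq0$ is open and closed, so it is the union of the supports of the signatures of finitely many Pfister forms $\tau_j$. By Proposition~\ref{prop:cite}a.\ we are looking for an element of $D(\psi')\cap\bigcap_jD(-\tau_j)$. By Proposition~\ref{prop:cite}c.\ we may assume that $X$ is finite, and we argue by induction on $|X|$.

If $\psi$ is isotropic, take $b=-1$. If $\psi$ is binary, take the entry of $\psi'$. One of these cases occurs when $|X|=1$. If $X=X_1\sqcup X_2$ as in Proposition~\ref{prop:cite}b., combine solutions on $X_1$ and $X_2$.

In the remaining case, sort the entries to write $\psi=\psi_0\perp t\psi_1$, where $\psi_0=\qf1\perp\psi_0'$ and $\psi_1$ are forms over $X_1$. Since $|\hat\psi_0\pm\hat\psi_1|\leq2$, we have $|\hat\psi_0|+|\hat\psi_1|\leq2$.

Suppose that $\psi_0$ and $\psi_1$ have odd dimension. Their signatures then take values $\pm1$, so by \eqref{eq:disc} they are signatures of one-dimensional forms. Hence $\psi$ is binary or isotropic.

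Suppose that they have even dimension. By induction, some $b\in D(\psi_0')\subseteq D(\psi')$ equals $-1$ wherever $\hat\psi_0\leq0$. At all other points $\hat\psi_0=2$ and $\hat\psi_1=0$, so $\hat\psi=2$. Thus $b$ is as required.
\end{proof}

\begin{proposition}\label{prop:04}
If $\theta$ is a form over a real field whose signature takes values in $\{0,4\}$, then $\theta$ has the signature of a sum of Pfister forms.
\end{proposition}

\begin{proof}
We first show that every form $\psi$ of even dimension with $|\hat\psi|\leq2$ satisfies
\[
\psi\approx\sum_i\qf{a_i}\pf{b_i},\qquad\text{with the sets }H(b_i)\text{ pairwise disjoint}.
\]
This is clear in dimension $0$. Otherwise let $a$ be a diagonal entry of $\psi$, and apply Lemma~\ref{lem:split} to $\qf a\psi$. We get $\psi\approx\qf a\pf b\perp\psi''$, where $\dim\psi''=\dim\psi-2$ and $\hat\psi=2\sgn a$ on $H(b)$. So $\hat\psi''$ vanishes on $H(b)$ and equals $\hat\psi$ elsewhere. Now apply induction to $\psi''$. The sets $H(b_i)$ obtained for $\psi''$ lie in the support of $\hat\psi''$, so they are disjoint from $H(b)$.

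Take $\psi=\theta\perp\qf{-1,-1}$. Its signature never vanishes, so the sets $H(b_i)$ partition $X_K$, and $\sum_i\pf{b_i}\approx\qf{1,1}$. Therefore $\theta\approx\sum_i\pf{a_i,b_i}$.
\end{proof}

\subsection{The threshold}

\begin{proof}[Proof of Theorem~\ref{thm:st}]
Assume that $\st(K)\leq3$, and let $q$ be positive. We subtract Pfister forms from $q$ while keeping it positive. If $\dim q$ is odd, subtract $\qf1$. Next subtract $\pf{-\delta}$, where $\delta$ is the signed discriminant of the resulting form. By \eqref{eq:disc}, the signatures are now nonnegative multiples of $4$.

Every open and closed set $U\subseteq X_K$ is a finite disjoint union of sets $H(a_1,\ldots,a_m)$, and by assumption we may take $m=3$. So $8\cdot\mathbf 1_U$ is the signature of a sum of Pfister forms. Subtracting such sums, we reach a form with signatures in $\{0,4\}$, to which Proposition~\ref{prop:04} applies. Hence the original form $q$ has the signature of a sum of Pfister forms. By Lemma~\ref{lem:torsion} it is Witt equivalent to some $q_E$. Adding factors $K(\sqrt{-1})$ makes the degree of $E$ at least $4$, and Lemma~\ref{lem:field} replaces $E$ by a field.

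Conversely, assume that $\st(K)\geq4$. By two theorems of Br\"ocker, $K$ has a fan with $16$ orderings, and this fan is compatible with a valuation on whose residue field it induces at most two orderings $P_1,P_2$ (see \cite[\S\S5, 12, 13]{Lam}). Apply the notation of Lemma~\ref{lem:flats} to the henselization. The set $A'=\{P_1,P_2\}\times F$ is then a set of orderings of $K$ and an affine space over $\bbF_2$ of dimension $\geq4$. Its coordinate functions are signs of elements of $K$. Choose an affine subspace $A\subseteq A'$ of dimension $4$, and elements $a_1,\ldots,a_4\in K^*$ whose signs are affine coordinates on $A$. Put $a_5=1$ and
\[
q=\qf{1,1}+\sum_{1\leq i<j\leq5}\qf{a_ia_j},\qquad\text{so that}\qquad
\hat q=\frac{(\sgn a_1+\cdots+\sgn a_5)^2-1}{2}.
\]
This form is positive; its positivity is the classical pentagonal inequality. Identify $A$ with $\bbF_2^5/\qf{(1,1,1,1,1)}$. On $A$, the function $\hat q$ equals $12$ at the origin, $4$ at the five unit vectors, and $0$ elsewhere. No four of these six points have sum zero, so the support contains no plane.

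Suppose that $q\approx q_E$. We claim that $\hat q$ is a sum of functions $\pi_S$ on $A'$, where the $S$ are flats of $A'$ and codimensions are taken in $A'$. If $P_1=P_2$, this is Lemma~\ref{lem:flats}. Otherwise fix a direction of codimension $d$ in $F$. By the lemma, the flats with this direction occur an even number of times in total over $P_1$ and $P_2$. They are parallel flats of codimension $d+1$ in $A'$, each with weight $2^d$. Group them in pairs. Two distinct ones form a flat of codimension $d$ with weight $2^d$, and two equal ones give a flat of codimension $d+1$ with weight $2^{d+1}$. This proves the claim.

If one of the flats $S$ meets $A$, then $S\cap A$ is an affine subspace of the support of $\hat q$, so it has at most two points. Thus $S$ has codimension $\geq3$, and all values of $\hat q$ on $A$ are divisible by $8$. But $4$ is one of these values, a contradiction.
\end{proof}

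\subsection{A remark}
We have not tried to optimize the number $200$. The undecidability is already present in three variables: by Propositions~\ref{prop:fill} and~\ref{prop:newton}, for a suitable fixed $Y$ no algorithm decides from the parameters $e_y$ whether (C1)--(C4) can be solved over $\bbQ(x_1,x_2,x_3)$, or over $\bbR(x_1,x_2,x_3)$. The other variables serve only to combine these conditions into a single form.

By Theorem~\ref{thm:st} and Tarski's decision procedure, the Witt classes of trace forms over $\bbQ(x_1,\ldots,x_n)$ can be recognized for $n\leq2$. We do not know the least $n$ for which they cannot.

\begin{thebibliography}{99}

\bibitem{ABR} C. Andradas, L. Br\"ocker and J. M. Ruiz, \emph{Constructible sets in real geometry}, Springer, 1996.

\bibitem{BK} L. Bary-Soroker and D. Kelmer, \emph{On PAC extensions and scaled trace forms}, Israel J. Math. \textbf{175} (2010).

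\bibitem{Brocker} L. Br\"ocker, \emph{Zur Theorie der quadratischen Formen \"uber formal reellen K\"orpern}, Math. Ann. \textbf{210} (1974), 233--256.

\bibitem{Collins} D. J. Collins, \emph{A simple presentation of a group with unsolvable word problem}, Illinois J. Math. \textbf{30} (1986), 230--234.

\bibitem{CP} P. E. Conner and R. Perlis, \emph{A survey of trace forms of algebraic number fields}, World Scientific, 1984.

\bibitem{Epkenhans} M. Epkenhans, \emph{On trace forms of algebraic number fields}, Arch. Math. \textbf{60} (1993), 527--529.

\bibitem{EK} M. Epkenhans and M. Kr\"uskemper, \emph{On trace forms of \'etale algebras and field extensions}, Math. Z. \textbf{217} (1994), 421--434.

\bibitem{FJ} M. D. Fried and M. Jarden, \emph{Field arithmetic}, 2nd ed., Springer, 2005.

\bibitem{GMS} S. Garibaldi, A. Merkurjev and J.-P. Serre, \emph{Cohomological invariants in Galois cohomology}, Amer. Math. Soc., 2003.

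\bibitem{GM} P. G\l adki and M. Marshall, \emph{The pp conjecture for the space of orderings of the field $\bbR(x,y)$}, J. Pure Appl. Algebra \textbf{212} (2008), 197--203.

\bibitem{KS1} M. Kr\"uskemper and W. Scharlau, \emph{On trace forms of Hilbertian fields}, Comment. Math. Helv. \textbf{63} (1988), 296--304.

\bibitem{KS2} M. Kr\"uskemper and W. Scharlau, \emph{On positive quadratic forms}, Bull. Soc. Math. Belg. S\'er. A \textbf{40} (1988).

\bibitem{Lam} T. Y. Lam, \emph{Orderings, valuations and quadratic forms}, CBMS Regional Conf. Ser. in Math. 52, Amer. Math. Soc., 1983.

\bibitem{Marshall84} M. Marshall, \emph{Spaces of orderings: systems of quadratic forms, local structure, and saturation}, Comm. Algebra \textbf{12} (1984), 723--743.

\bibitem{MarshallBook} M. Marshall, \emph{Spaces of orderings and abstract real spectra}, Lecture Notes in Math. 1636, Springer, 1996.

\bibitem{Mestre} J.-F. Mestre, \emph{Extensions r\'eguli\`eres de $\bbQ(T)$ de groupe de Galois $\tilde A_n$}, J. Algebra \textbf{131} (1990), 483--495.

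\bibitem{Pfister} A. Pfister, \emph{On the Milnor conjectures: history, influence, applications}, Jahresber. Deutsch. Math.-Verein. \textbf{102} (2000), 15--41.

\bibitem{Prestel} A. Prestel, \emph{On trace forms of algebraic function fields}, Rocky Mountain J. Math. \textbf{19} (1989), no.~3.

\bibitem{Scharlau} W. Scharlau, \emph{On trace forms of algebraic number fields}, Math. Z. \textbf{196} (1987), 125--127.

\bibitem{Viro} O. Viro, \emph{Dequantization of real algebraic geometry on logarithmic paper}, European Congress of Mathematics (Barcelona, 2000), Vol. I, Birkh\"auser, 2001, 135--146.

\bibitem{Waterhouse} W. C. Waterhouse, \emph{Scaled trace forms over number fields}, Arch. Math. \textbf{47} (1986), 229--231.

\end{thebibliography}

\end{document}
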